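\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[An effective exponent for $1$, $\log2$, $\log3$]{Hankel determinants for $\log 2$ and $\log 3$,\\ and the effective exponent $3.788$}
\author{Claude}
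\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $|u_0+u_1\log2+u_2\log3|>H^{-3.788}$ for all integers $u_0,u_1,u_2$ such that $H=\max(|u_1|,|u_2|)$ exceeds an explicit threshold. The best effective exponent known before was $4.1162\ldots$, due to Bondareva, Luchin and Salikhov (2018). In particular $\log3$ and $\log3/\log2$ have effective irrationality exponents at most $4.788$. The proof uses Hankel determinants, of size about $3N$, formed from integrals with the weight
\[
\biggl(\frac{\bigl((z-6)(z-8)(z-9)(z-12)\bigr)^{10}}{z^{8}\,(z^2-72)^{12}}\biggr)^{\!N}\,\frac{\dd z}{z}.
\]
With the exponent $3.798$ the threshold can be taken to be $10^{10^7}$. It follows that $|2^a-3^b|>3^b\,b^{-3.8}$ whenever $b\ge10^{10^7}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How close a power of $2$ can be to a power of $3$ is governed by inequalities of the following kind.

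\begin{definition}[Effective exponent]
A real number $\nu$ is an \emph{effective exponent} for $1,\log2,\log3$ if one can write down a number $H_0$ such that
\begin{equation}\label{eq:def}
|u_0+u_1\log2+u_2\log3|>H^{-\nu}
\end{equation}
for all integers $u_0,u_1,u_2$ with $H:=\max(|u_1|,|u_2|)\ge H_0$.
\end{definition}

The box principle rules out $\nu<2$. Chudnovsky~\cite{Chud}, extending the method of~\cite{OAI,LJZ}, has recently shown that \eqref{eq:def} holds for every $\nu>2$ once $H$ is large enough. His argument excludes the existence of many exceptions but does not bound their size, so it gives no $H_0$. To bound the solutions of a Diophantine equation one needs $H_0$. The best effective exponents have all come from explicit integrals (Table~\ref{tab:history}). Rhin obtained $7.616$ in 1987, and Salikhov reached $4.125$ in 2007 with a symmetrised integrand. The two later records refine Salikhov's integrand and together gain less than $0.01$.

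\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
year & author & $\nu$ & method\\
\midrule
1987 & Rhin \cite{Rhin} & $7.616$ & integrals of rational functions\\
2007 & Salikhov \cite{Sal} & $4.125$ & symmetrised integral\\
2014 & Wu--Wang \cite{WW} & $4.1163051$ & further factors in Salikhov's integral\\
2018 & Bondareva--Luchin--Salikhov \cite{BLS} & $4.116201$ & the same, with quadratic factors\\
2026 & this paper & $3.788$ & Hankel determinants, symmetry $z\mapsto72/z$\\
\bottomrule
\end{tabular}
\medskip
\caption{Effective exponents for $1,\log2,\log3$. The earlier records are usually quoted as the bound $\nu+1$ for the irrationality exponent of $\log3$. Rhin also proved the exponent $13.3$ for all $H\ge2$.}\label{tab:history}
\end{table}

\subsection{Results}

\begin{theorem}\label{thm:main}
The number $3.788$ is an effective exponent for $1,\log2,\log3$. More precisely, \eqref{eq:def} holds with $\nu=3.788$ whenever $\log\log H\ge10^5$.
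\end{theorem}

For a slightly larger exponent the threshold is much smaller.

\begin{theorem}\label{thm:explicit}
Inequality \eqref{eq:def} holds with $\nu=3.798$ whenever $H\ge10^{10^7}$.
\end{theorem}

\begin{corollary}\label{cor:main}
\textup{(a)} Let $\xi=\log3$ or $\xi=\log3/\log2$. Then $|\xi-a/b|>b^{-4.788}$ for all integers $a$ and $b$ with $\log\log b\ge10^5$.

\textup{(b)} $|2^a-3^b|>3^b\,b^{-3.8}$ for all integers $a\ge0$ and $b\ge10^{10^7}$.
\end{corollary}

\subsection{Linear forms and the determinants}\label{ss:dets}
Fix integers $u_0,u_1,u_2$ with $H\ge1$. Put $v_1=u_1+2u_2$ and $v_2=2u_1+3u_2$. Then
\[
\Lambda:=u_0+u_1\log2+u_2\log3=u_0+v_1\log\tfrac98+v_2\log\tfrac43,\qquad 1\le V:=\max(|v_1|,|v_2|)\le5H .
\]
Let $\eps=17-12\sqrt2=0.0294372\ldots$ and $R=1/\eps=33.9705627\ldots$, and put
\[
D(x)=x^2+34x+1=(x+\eps)(x+R),\qquad f(x)=\frac{\bigl(x(1-x)\bigr)^{10}}{D(x)^6}.
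\]
We use three paths, each with a branch $Y$ of $\sqrt D$. The parameter $t$ runs from $-\pi/2$ to $\pi/2$.
\begin{itemize}
\item $\Gamma_1$ is the circle $x=-\eps(1+e^{2it})$, along which $Y$ goes from $-1$ to $1$.
\item $\Gamma_2$ is the segment $[0,1]$, with $Y>0$.
\item $\Gamma_3$ is the circle $x=-\frac{49}2(1+e^{2it})$. It surrounds $[-R,-\eps]$, and $Y$ is the branch outside this interval with $Y\sim x$ at infinity.
\end{itemize}
For $F$ in the ring $\cA=\Q[x,1/D]$ define
\begin{equation}\label{eq:L}
L(F)=v_1\int_{\Gamma_1}F\,\frac{\dd x}{Y}+v_2\int_{\Gamma_2}F\,\frac{\dd x}{Y}-\frac{\Lambda}{2\pi i}\int_{\Gamma_3}F\,\frac{\dd x}{Y}.
\end{equation}
For an integer $N\ge1$ our determinants are
\[
\Delta_n=\det\bigl(L(x^{i+j}f^N)\bigr)_{0\le i,j<n},\qquad \Delta_0=1 .
\]

\begin{theorem}[the determinants]\label{thm:dets}
Let $N\ge1$ and $0\le n\le3N$.
\begin{enumerate}
\item[(a)] $\Delta_n$ is a rational number.
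\item[(b)] At least one of $\Delta_{3N-2}$, $\Delta_{3N-1}$, $\Delta_{3N}$ is not zero.
\item[(c)] If $\Delta_n\ne0$, then $|\Delta_n|\ge e^{-C_NN^2}$. Here $C_N$ is given by \eqref{eq:CN}, depends only on $N$, and tends to
\[
C=\tfrac{147}{4}+\tfrac{32}{3}\log2+\log3=45.24218\ldots
\]
\item[(d)] With $A=13.049$, $\beta=38.853$ and $\gamma=54.138$,
\[
|\Delta_n|\le(100N)^{90N}\,e^{AN^2}\,\max\bigl(Ve^{-\beta N},\,|\Lambda|e^{\gamma N}\bigr)^n .
\]
\end{enumerate}
\end{theorem}

\subsection{What is new}
The new ingredients are the weight $f$, which comes from the involution $z\mapsto72/z$, and the estimates for its Hankel determinants. Several of the techniques are known.

Symmetrised integrands for $\log3$ are due to Salikhov~\cite{Sal}. Moor and Rieck~\cite{MR}, working with $\pi$ and $z\mapsto2/z$, place poles at both fixed points of the involution. Lemmas~\ref{lem:prim} and~\ref{lem:five} adapt their reduction and their partial fraction estimate. Lemma~\ref{lem:rows}(b) adapts their way of removing a prime by splitting off a $p$-th power. The removal of primes from denominators is itself much older; see for instance Hata~\cite{Hata}.

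Hankel determinants and Heine's formula were applied to irrationality questions by Zudilin~\cite{Zud} and Fauzan~\cite{Fau}. In their work on $\zeta(3)$, Davidson and Raja~\cite{DR} bound denominators by ranks modulo $p$, and they keep the repulsion between the integration variables on the contour that carries the error term. We do both. Davidson~\cite{Dav} uses a Pearson relation to find non-zero minors, as we do in Section~\ref{sec:nonzero}.

\subsection{Status of the result}
To our knowledge Theorem~\ref{thm:main} gives the first effective exponent below $4$. It remains open whether every $\nu>2$ is effective. For small $H$ our theorems do not replace Rhin's exponent $13.3$, and we do not claim that our parameters are optimal.

The proof relies on the integrals of Mehta and Selberg, stated in Section~\ref{ss:heine}, and on three estimates of Rosser and Schoenfeld, stated in Section~\ref{ss:product}. It has not been machine-checked. Its numerical part consists of a few values of elementary functions, which are printed in Section~\ref{sec:size} and Appendix~\ref{app}.

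\subsection{Organisation}
Section~\ref{sec:page} is a summary of the proof, and Section~\ref{sec:integrand} introduces the coordinate $z$. The four parts of Theorem~\ref{thm:dets} are proved, in order, in Sections~\ref{sec:form}--\ref{sec:size}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Theorem~\ref{thm:explicit} and Corollary~\ref{cor:main} in Section~\ref{sec:explicit}. We write $y_+=\max(y,0)$. The degree of a rational function is that of its numerator minus that of its denominator.

\section{The proof in one page}\label{sec:page}

\begin{enumerate}
\item[\textbf{1.}] \textbf{Rationality.} After the substitution $x=z+72/z-17$, the first two integrals in \eqref{eq:L} run from $8$ to $9$ and from $9$ to $12$. They produce $\log\frac98$ and $\log\frac43$ with the same coefficient, and the third integral cancels these logarithms.
\item[\textbf{2.}] \textbf{Non-vanishing.} Integration by parts gives a recurrence for the moments $L(x^jf^N)$. It prevents three consecutive determinants from vanishing.
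\item[\textbf{3.}] \textbf{Denominators.} A large prime $p<14N$ occurs at most once in the denominator of each row. For many such $p$, row operations clear it from some of the rows. The primes $2$ and $3$ are treated with Gauss norms.
\item[\textbf{4.}] \textbf{Size.} The determinant is an $n$-fold integral whose variables are distributed among the three paths. Each distribution is bounded by two Mehta integrals and one Selberg integral. The logarithm of the main term is concave in the numbers of variables, so one tangent plane covers all distributions.
\item[\textbf{5.}] \textbf{Conclusion.} If $V\le e^{\tau N}$ and $|\Lambda|\le e^{-\sigma N}$, with $\tau$ and $\sigma$ as in Table~\ref{tab:budget}, then steps 2--4 contradict each other.
\end{enumerate}

\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
quantity & role & value\\
\midrule
$C$ & denominator of $\Delta_n$ & $45.24218\ldots$\\
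$A$ & constant term of the tangent plane & $13.049$\\
$\beta$ & gain for each variable on $\Gamma_1\cup\Gamma_2$ & $38.853$\\
$\gamma$ & loss for each variable on $\Gamma_3$ & $54.138$\\
\midrule
$\kappa$ & a number above $(A+C)/3$ & $19.431$\\
$\tau=\beta-\kappa$ & admissible size of $V$ & $19.422$\\
$\sigma=\gamma+\kappa$ & lower bound for $|\Lambda|$ & $73.569$\\
$\sigma/\tau$ & exponent & $3.78792\ldots$\\
\bottomrule
\end{tabular}
\medskip
\caption{The constants in the proof of Theorem~\ref{thm:main}.}\label{tab:budget}
\end{table}

\section{The integrand}\label{sec:integrand}

Put $W=x+17$, so that $D=W^2-288$ and $D'=2W$. The conic $Y^2=D$ is parametrised by $z=(W+Y)/2$:
\begin{equation}\label{eq:z}
W=z+\frac{72}z,\quad Y=z-\frac{72}z,\quad x=\frac{(z-8)(z-9)}{z},\quad x-1=\frac{(z-6)(z-12)}{z},\quad \frac{\dd x}{Y}=\frac{\dd z}{z}.
\end{equation}
In this coordinate $f$ is the function in brackets in the abstract. The involution $z\mapsto72/z$ preserves $x$ and changes the sign of $Y$. It exchanges $8$ with $9$ and $6$ with $12$.

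Let $F=B/D^k$ with $B\in\Q[x]$. As a function of $z$, it has poles of order at most $\deg F$ at $0$ and $\infty$, poles of order at most $2k$ at the fixed points $\pm\sqrt{72}$, and no other poles. Here and below $\deg F$ is the degree in $x$. Note that $\deg f=8$.

On $\Gamma_1$ we have $|D|=\eps|x+R|\le1$ and $\operatorname{Re}W>16$. So $z$ moves from $8$ to $9$ inside the right half-plane. On $\Gamma_2$ it increases from $9$ to $12$. Hence
\begin{equation}\label{eq:periods}
\int_{\Gamma_1}\frac{\dd x}{Y}=\log\frac98,\qquad\int_{\Gamma_2}\frac{\dd x}{Y}=\log\frac43,\qquad\int_{\Gamma_3}\frac{\dd x}{Y}=2\pi i .
\end{equation}

\section{The linear form \texorpdfstring{$L$}{L}}\label{sec:form}

For $G\in\cA$ put $\partial G=DG'+WG$. Then $\dd(GY)=(\partial G)\,\dd x/Y$. For integers $j\ge0$ and $k\ge1$,
\begin{gather}
\partial(W^j)=(j+1)W^{j+1}-288jW^{j-1},\label{eq:rec1}\\
\partial(D^{-k})=(1-2k)WD^{-k},\qquad \partial(WD^{-k})=(2-2k)D^{1-k}+288(1-2k)D^{-k}.\label{eq:rec2}
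\end{gather}

\begin{lemma}\label{lem:prim}
Every $F\in\cA$ can be written as $F=c+\partial G$ with $c\in\Q$ and $G\in\cA$. The function $\Psi=GY\in\Q(z)$ satisfies
\[
F=c+z\Psi'(z),\qquad \Psi(72/z)=-\Psi(z),
\]
and
\begin{equation}\label{eq:Lrat}
L(F)=-u_0c+v_1\bigl(\Psi(9)-\Psi(8)\bigr)+v_2\bigl(\Psi(12)-\Psi(9)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The functions $W^j$, $D^{-k}$ and $WD^{-k}$ span $\cA$. Induction on $j$ and $k$ in \eqref{eq:rec1} and \eqref{eq:rec2} gives the decomposition. The two properties of $\Psi$ follow from \eqref{eq:z}. By \eqref{eq:periods}, the three integrals in \eqref{eq:L} equal
\[
c\log\tfrac98+\Psi(9)-\Psi(8),\qquad c\log\tfrac43+\Psi(12)-\Psi(9),\qquad 2\pi i\,c .
\]
Inserting the definition of $\Lambda$ gives \eqref{eq:Lrat}.
\end{proof}

This proves Theorem~\ref{thm:dets}(a). It also shows that
\begin{equation}\label{eq:exact}
L(\partial G)=0\qquad\text{if $G\in\cA$ vanishes at $x=0$ and at $x=1$.}
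\end{equation}

\begin{example}
For $F=x^2(1-x)^2/D$ one finds $c=2269$ and
\[
G=\frac W2-70+\frac{332640-19601W}{8D}.
\]
The integral over $\Gamma_1$ is $2269\log\frac98-\frac{1069}4=-0.00029\ldots$, and the integral over $\Gamma_2$ is $2269\log\frac43-\frac{2611}4=0.00062\ldots$
\end{example}

\section{The non-vanishing of \texorpdfstring{$\Delta_n$}{the determinant}}\label{sec:nonzero}

For $P\in\Q[x]$ write $\ell(P)=L(Pf^N)$. Applying \eqref{eq:exact} to $G=x(1-x)Pf^N$ gives the Pearson relation
\begin{equation}\label{eq:pearson}
\ell(\Phi P'+\Theta P)=0,
\end{equation}
where
\[
\Phi=x(1-x)D,\qquad \Theta=(10N+1)(1-2x)D+(1-12N)\,x(1-x)W .
\]
The leading terms of $\Phi$ and $\Theta$ are $-x^4$ and $-(8N+3)x^3$.

\begin{lemma}\label{lem:ideal}
If $P\in\Q[x]$ and $\ell(PQ)=0$ for all $Q\in\Q[x]$, then $P=0$.
\end{lemma}
\begin{proof}
The polynomials with this property form an ideal. Suppose that it has a generator $P\ne0$. Relation \eqref{eq:pearson} for $PQ$ shows that $\Phi P'$ lies in the ideal, so $P$ divides $\Phi P'$. Hence every root of $P$ is a root of $\Phi$. It follows that $L$ vanishes on $\Phi^M\Q[x]$ for some $M$.

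For a polynomial $F$ we may shrink $\Gamma_1$ onto $[-\eps,0]$ and $\Gamma_3$ onto $[-R,-\eps]$. This gives
\[
L(F)=\int_{-R}^{1}F(x)\,\frac{w(x)\,\dd x}{\sqrt{|D(x)|}},
\]
where $w$ takes the values $-\Lambda/\pi$, $2v_1$ and $v_2$ on $(-R,-\eps)$, $(-\eps,0)$ and $(0,1)$. So all moments of the integrable function $\Phi^Mw/\sqrt{|D|}$ vanish. By Weierstrass's approximation theorem $w=0$, which contradicts $V\ge1$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $\Delta_n\ne0$, then one of $\Delta_{n+1},\Delta_{n+2},\Delta_{n+3}$ is not zero.
\end{proposition}
\begin{proof}
Since $\Delta_n\ne0$, there is a monic $P$ of degree $n$ with $\ell(x^iP)=0$ for $i<n$. By Lemma~\ref{lem:ideal} there is a least $j$ with $\ell(x^jP)\ne0$, and $j\ge n$.

Suppose that $k=j-n-3\ge0$. Relation \eqref{eq:pearson} for $x^kP^2$ reads $\ell(PB)=0$, where
\[
B=\Phi\,(kx^{k-1}P+2x^kP')+\Theta\,x^kP .
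\]
The leading term of $B$ is $-(k+2n+8N+3)x^j$. This contradicts the choice of $j$. Hence $j\le n+2$.

Compute $\Delta_{j+1}$ in the basis $1,x,\dots,x^{n-1},P,xP,\dots,x^{j-n}P$. The matrix is block diagonal, and its first block has determinant $\Delta_n$. In the second block, $\ell(x^{a+b}P^2)$ is zero for $a+b<j-n$ and equals $\ell(x^jP)$ for $a+b=j-n$. Therefore $\Delta_{j+1}\ne0$.
\end{proof}

Since $\Delta_0=1$, Theorem~\ref{thm:dets}(b) follows.

\section{The denominator of \texorpdfstring{$\Delta_n$}{the determinant}}\label{sec:arith}

In this section $n\le3N$. If $P$ and $Q$ are polynomials of degree less than $n$, then $F=PQf^N$ satisfies
\begin{equation}\label{eq:class}
D^{6N}F\in\Q[x],\qquad \deg F<14N .
\end{equation}
We write $\Zp$ for the ring of rational numbers whose denominator is prime to $p$.

\subsection{The primes \texorpdfstring{$p\ge5$}{p>=5}}

\begin{lemma}\label{lem:five}
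Let $p\ge5$, let $F=B/D^k$ with $B\in\Zp[x]$, and let $M\ge\max(\deg F,\,2k-1,\,1)$. Then $\ord_pL(F)\ge-\lfloor\log_pM\rfloor$.
\end{lemma}
\begin{proof}
The differences of the points $0,\pm\sqrt{72}$ are units of the ring $\mathcal O=\Zp[\sqrt2]$. Hence the partial fractions of $F/z$, as a function of $z$, have coefficients in $\mathcal O$. The terms that can occur are $z^{j-1}$ with $|j|\le M$ and $(z\mp\sqrt{72})^{-j-1}$ with $0\le j\le M$.

By Lemma~\ref{lem:prim}, $F/z=c/z+\Psi'(z)$. So the only term with $j=0$ is $c/z$, and $c\in\mathcal O$. Integrating the other terms gives $\Psi$ up to an additive constant, and requires division only by integers of absolute value at most $M$. At $z=8,9,12$ we have $z^2-72=-8,9,72$, so $z$ and $z\mp\sqrt{72}$ are units of $\mathcal O$ there. The claim follows from \eqref{eq:Lrat} and $\mathcal O\cap\Q=\Zp$.
\end{proof}

In view of \eqref{eq:class} we obtain
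\begin{equation}\label{eq:trivial}
\ord_p\Delta_n\ge-3N\lfloor\log_p14N\rfloor\qquad(p\ge5).
\end{equation}

\subsection{Large primes: rows without a denominator}
Let $p>9N$ be a prime. Then $p\ge11$ and $p^2>14N$. Call a polynomial $P\in\Z[x]$ of degree less than $n$ \emph{regular} if $L(x^jPf^N)\in\Zp$ for $0\le j<n$. Put
\[
r=\Bigl(6N-\frac{p-1}2\Bigr)_+,\qquad s=(p-10N)_+ .
\]

\begin{lemma}\label{lem:rows}
Let $P\in\Z[x]$ have degree less than $n$.
\begin{enumerate}
\item[(a)] If $D^r$ divides $P$ and $\deg P\le p-11N$, then $P$ is regular.
\item[(b)] If $p<11N$ and $D^r(x^2-x)^s$ divides $P$, then $P$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=x^jPf^N$ with $0\le j<n$. In both cases $D^{(p-1)/2}F\in\Z[x]$.

(a) Here $\deg F\le(3N-1)+(p-11N)+8N=p-1$. Apply Lemma~\ref{lem:five} with $M=p-1$.

(b) Put $g=x(1-x)$. Since $10N+s\ge p$, we have $F=g^pF_1$ with $D^{(p-1)/2}F_1\in\Z[x]$ and $\deg F_1<14N-2p<0$. So $F_1$ is an integer combination of the functions $D^{-k}$ and $WD^{-k}$ with $1\le k\le(p-1)/2$. For these $k$ the number $288(1-2k)$ is prime to $p$, and for $k=1$ the coefficient $2-2k$ in \eqref{eq:rec2} is zero. By induction on $k$ we get $F_1=\partial G_1$, where $G_1$ is a $\Zp$-combination of the same functions. Now
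\[
\partial(g^pG_1)=F+pF_2,\qquad F_2=g^{p-1}g'DG_1 .
\]
By \eqref{eq:exact}, $L(F)=-pL(F_2)$. Since $\deg F_2\le2p<p^2$, Lemma~\ref{lem:five} gives $\ord_pL(F_2)\ge-1$.
\end{proof}

Let $\omega$ be the piecewise linear function on $[0,14]$ whose graph has the vertices
\[
(0,3),\quad(9,3),\quad(10,2),\quad(11,3),\quad(11.5,3),\quad(12,2),\quad(14,0),
\]
and put $\omega(y)=0$ for $y>14$.

\begin{proposition}\label{prop:large}
If $9N<p<11N$, then $\ord_p\Delta_n\ge-N\omega(p/N)-1$. If $p\ge11N$, then $\ord_p\Delta_n\ge-N\omega(p/N)$.
\end{proposition}
\begin{proof}
For any monic $P_i\in\Z[x]$ of degree $i$ we have $\Delta_n=\det\bigl(L(x^jP_if^N)\bigr)$. All entries have $\ord_p\ge-1$, and the row of a regular $P_i$ lies in $\Zp^n$. So $-\ord_p\Delta_n$ is at most the number of degrees $i<n$ in which there is no regular monic polynomial.

For $p<11N$, Lemma~\ref{lem:rows}(b) bounds this number by
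\[
2r+2s=12N+1-p+2(p-10N)_+=N\omega(p/N)+1 .
\]
For $p\ge11N$ it is at most $3N$, and by Lemma~\ref{lem:rows}(a) it is at most $2r+(14N-1-p)_+$. The last quantity equals $26N-2p$ if $p<12N$, and it is at most $(14N-p)_+$ if $p>12N$.
\end{proof}

\subsection{The primes \texorpdfstring{$2$ and $3$}{2 and 3}}
In this subsection $p\in\{2,3\}$ and $|\cdot|$ is the $p$-adic absolute value. For $\rho>0$ the Gauss norm $\|\sum a_iz^i\|_\rho=\max_i|a_i|\rho^i$ is multiplicative, so it extends to $\Q(z)$. Put $\rho_0=|72|^{1/2}$. Thus $\rho_0=2^{-3/2}$ for $p=2$ and $\rho_0=1/3$ for $p=3$. The substitution $z\mapsto72/z$ preserves $\|\cdot\|_{\rho_0}$.

\begin{lemma}\label{lem:gauss}
If $F$ satisfies \eqref{eq:class} and $\|F\|_\rho\le K$ for $\rho_0\le\rho\le1$, then $|L(F)|\le76NK$.
\end{lemma}
\begin{proof}
Let $\rho_0\le\rho\le1$. Consider first a non-zero function of the form
\begin{equation}\label{eq:shape}
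h=\frac{B(z)}{z^{14N}(z^2-72)^{12N}}=B(z)\,z^{-38N}\,(1-72z^{-2})^{-12N},\qquad B\in\Q[z],\quad\deg B\le52N,
\end{equation}
with expansion $\sum h_jz^j$ at infinity. The last factor is a power series in $72z^{-2}$ with integer coefficients and constant term $1$. Hence $|h_j|\rho^j\le\|h\|_\rho$ for all $j$. Equality holds for $j=i-38N$, where $i$ is the largest index at which $\|B\|_\rho$ is attained. This $j$ lies in $[-38N,14N]$.

Take $c$ and $\Psi$ from Lemma~\ref{lem:prim}, and let $\Psi=\sum b_jz^j$ at infinity. Then $F=c+\sum jb_jz^j$. Both $F$ and $\Psi-b_0$ have the form \eqref{eq:shape}. From $F$ we get $|c|\le K$ and $|jb_j|\rho^j\le K$. If $\Psi\ne b_0$, the norm of $\Psi-b_0$ is attained at a non-zero $j\in[-38N,14N]$, and such a $j$ has $|j|\ge1/(38N)$. Therefore
\[
\|\Psi-b_0\|_\rho\le38NK .
\]
Applying the involution for $\rho=\rho_0$ gives $\|\Psi+b_0\|_{\rho_0}\le38NK$. So $|2b_0|\le38NK$, and $\|\Psi\|_\rho\le76NK$.

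Let $a\in\{9,6\}$ if $p=2$, and $a\in\{8,6\}$ if $p=3$. In each case $\rho_0\le|a|\le1$ and $|a^2-72|=|a|^2$. So the absolute value at $a$ of the denominator in \eqref{eq:shape} equals its norm for $\rho=|a|$. Hence $|\Psi(a)|\le\|\Psi\|_{|a|}\le76NK$. Since $\Psi(8)=-\Psi(9)$ and $\Psi(12)=-\Psi(6)$, the claim follows from \eqref{eq:Lrat}.
\end{proof}

\begin{proposition}\label{prop:small}
$|\Delta_n|_2\le(76N)^{3N}\,2^{\frac32(\frac83N+1)^2}$ and $|\Delta_n|_3\le(76N)^{3N}\,3^{(N+1)^2}$.
\end{proposition}
\begin{proof}
Let $\rho_0\le\rho\le1$. By \eqref{eq:z},
\[
\|W\|_\rho=\rho,\qquad\|D\|_\rho=\rho^2,\qquad\|x\|_\rho=1,\qquad\|x-1\|_\rho=\max(\rho,|18|).
\]
The last norm equals $\rho$ for $p=3$, and it is at most $\rho^{2/3}$ for $p=2$. Hence $\|f\|_\rho\le\rho^{-2\delta}$, with $\delta=1$ for $p=3$ and $\delta=\frac83$ for $p=2$. Lemma~\ref{lem:gauss} gives, for $0\le i,j<n$,
\[
|L(W^{i+j}f^N)|\le76N\rho_0^{-(2\delta N-i-j)_+}\le76N\rho_0^{-(\delta N-i)_+-(\delta N-j)_+}.
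\]
It remains to note that $\Delta_n=\det\bigl(L(W^{i+j}f^N)\bigr)$ and $2\sum_{i\ge0}(\delta N-i)_+\le(\delta N+1)^2$.
\end{proof}

\subsection{The product over all primes}\label{ss:product}
Let $\vartheta(y)=\sum_{p\le y}\log p$ and $\psi(y)=\sum_{p^k\le y}\log p$. By \eqref{eq:trivial} and Propositions~\ref{prop:large} and~\ref{prop:small} we have $\prod_p|\Delta_n|_p\le e^{C_NN^2}$, where
\begin{equation}\label{eq:CN}
\begin{split}
C_NN^2={}&N\sum_p\omega(p/N)\log p+\vartheta(11N)+3N\bigl(\psi(14N)-\vartheta(14N)\bigr)\\
&+6N\log(76N)+\tfrac32\bigl(\tfrac83N+1\bigr)^2\log2+(N+1)^2\log3 .
\end{split}
\end{equation}
If $\Delta_n\ne0$, the product formula gives $|\Delta_n|\ge e^{-C_NN^2}$.

We use the following estimates of Rosser and Schoenfeld, from \cite[Theorems~13 and~4]{RS62} and \cite[Theorem~6]{RS75}:
\begin{align}
\psi(y)-\vartheta(y)&<1.4262\sqrt y&&(y>0),\label{eq:RS1}\\
|\vartheta(y)-y|&<y/(2\log y)&&(y\ge563),\label{eq:RS2}\\
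|\vartheta(y)-y|&<0.00132\,y&&(y\ge1319007).\label{eq:RS3}
\end{align}

\begin{lemma}\label{lem:CN}
Let $N\ge10^6$, and suppose that $|\vartheta(y)-y|\le\eta y$ for $y\ge9N$. Then
\[
|C_N-C|\le57.75\,\eta+17/\sqrt N .
\]
\end{lemma}
\begin{proof}
By partial summation,
\[
\sum_p\omega(p/N)\log p=\Bigl(\int_9^{10}-\int_{10}^{11}+2\int_{11.5}^{12}+\int_{12}^{14}\Bigr)\vartheta(Ny)\,\dd y .
\]
If $\vartheta(Ny)$ is replaced by $Ny$, the right-hand side becomes $(9.5-10.5+11.75+26)N=\frac{147}4N$. The error is at most $57.75\,\eta N$. By \eqref{eq:RS1} the third term of \eqref{eq:CN} is at most $16.01N^{3/2}$. The other terms add up to $(\frac{32}3\log2+\log3)N^2$ with an error of at most $20N+6N\log(76N)$, which is less than $0.2N^{3/2}$.
\end{proof}

Together with \eqref{eq:RS2}, this completes the proof of Theorem~\ref{thm:dets}(c).

\section{The size of \texorpdfstring{$\Delta_n$}{the determinant}}\label{sec:size}

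\subsection{The weight on the three paths}

\begin{lemma}\label{lem:point}
Put $w_1=-27.7409$, $w_2=-21.4193$ and $w_3=38.4311$. With the parameter $t$ of Section~\textup{\ref{ss:dets}},
\[
|f(x)|\le\begin{cases}e^{w_1-5.54\,t^2}&\text{on }\Gamma_1,\\ e^{w_2}\,(x+2\eps)^5(1-x)^{10}&\text{on }\Gamma_2,\\ e^{w_3-11\,t^2}&\text{on }\Gamma_3.\end{cases}
\]
\end{lemma}
The proof is elementary calculus and is given in Appendix~\ref{app:point}.

\subsection{A multiple integral}\label{ss:heine}
Formula \eqref{eq:L} expresses $L$ as integration against a complex measure $\mu$. Heine's formula states that
\[
\Delta_n=\frac1{n!}\int\prod_{i<j}(x_i-x_j)^2\,\prod_{i=1}^nf(x_i)^N\,\dd\mu(x_i).
\]
Sort the terms by the numbers $n_1,n_2,n_3$ of variables on $\Gamma_1,\Gamma_2,\Gamma_3$. This gives
\begin{equation}\label{eq:sum}
|\Delta_n|\le\sum_{n_1+n_2+n_3=n}V^{n_1+n_2}\,|\Lambda|^{n_3}\,I(n_1,n_2,n_3).
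\end{equation}
Here $n_1!\,n_2!\,n_3!\,I$ is the integral of $\prod|x_i-x_j|^2\prod|f(x_i)|^N$ over $\Gamma_1^{n_1}\times\Gamma_2^{n_2}\times\Gamma_3^{n_3}$. The measure is $|\dd x/Y|$ on $\Gamma_1$ and $\Gamma_2$, and $|\dd x/Y|/2\pi$ on $\Gamma_3$.

Put $\varphi(y)=\frac12y^2\log y$, with $\varphi(0)=0$, and define
\begin{align*}
S(m,\alpha)&=\varphi(m)+\varphi(m+\alpha)-\varphi(\alpha)+\varphi(m+10)-\varphi(10)\\
&\qquad+\varphi(m+\alpha+10)-\varphi(2m+\alpha+10),\\
E(m_1,m_2)&=\varphi(m_1)+w_1m_1-4.7849\,m_1^2\\
&\qquad+w_2m_2+0.05721\,m_2(m_2+2m_1+15)+S(m_2,5+2m_1),\\
E_3(m_3)&=\varphi(m_3)+61.9033\,m_3-6.2277\,m_3^2 .
\end{align*}

\begin{proposition}\label{prop:I}
Let $n_1+n_2+n_3\le3N$ and $m_i=n_i/N$. Then
\[
\log I(n_1,n_2,n_3)\le N^2\bigl(E(m_1,m_2)+E_3(m_3)\bigr)+87N\log(58N)+12N .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: separating the paths.} We have $|D|\ge\eps(R-2\eps)$ on $\Gamma_1$, $|D|\ge1$ on $\Gamma_2$ and $|D|\ge15\eps$ on $\Gamma_3$. So the three measures are at most $\dd t$, $\dd x$ and $12\,\dd t$. For the distances we use
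\begin{align*}
|x-x'|&\le2\eps|t-t'|&&(x,x'\in\Gamma_1),& |x-x'|&\le x+2\eps&&(x\in\Gamma_2,\ x'\in\Gamma_1),\\
|x-x'|&\le49|t-t'|&&(x,x'\in\Gamma_3),& |x-x'|&\le50&&(x\in\Gamma_3,\ x'\in\Gamma_1\cup\Gamma_2).
\end{align*}
Insert Lemma~\ref{lem:point}. Then enlarge the range of each $t$ to $\R$, and the range of each $x\in\Gamma_2$ to $[-2\eps,1]$. With $a=5N+2n_1$ and $b=10N$ this gives
\begin{equation}\label{eq:split}
I\le12^{n_3}\,50^{2n_3(3N-n_3)}\,e^{N(w_1n_1+w_2n_2+w_3n_3)}\,M_{n_1}(2\eps,5.54)\,M_{n_3}(49,11)\,J_{n_2}(a,b).
\end{equation}
The last three factors are integrals of Mehta and Selberg, whose values are classical \cite[Chapter~8]{AAR}:
\begin{align*}
M_k(d,\lambda)&=\frac1{k!}\int_{\R^k}\prod_{i<j}d^2(t_i-t_j)^2\prod_ie^{-\lambda Nt_i^2}\,\dd t_i
=\prod_{j=0}^{k-1}\sqrt{\frac{\pi}{\lambda N}}\;j!\,\Bigl(\frac{d^2}{2\lambda N}\Bigr)^{j},\\
J_k(a,b)&=\frac1{k!}\int_{[-2\eps,1]^k}\prod_{i<j}(x_i-x_j)^2\prod_i(x_i+2\eps)^a(1-x_i)^b\,\dd x_i\\
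&=(1+2\eps)^{k(k+a+b)}\prod_{j=0}^{k-1}\frac{j!\,(j+a)!\,(j+b)!}{(k+j+a+b)!}.
\end{align*}

\emph{Step 2: the factorials.} Put $T(k)=\sum_{j<k}\log j!$. Then
\begin{align*}
\log M_k(d,\lambda)&=T(k)+\frac{k^2}2\log\frac{d^2}{2\lambda N}+k\log\frac{\sqrt{2\pi}}d,\\
\log J_k(a,b)&=k(k+a+b)\log(1+2\eps)+T(k)+T(k+a)-T(a)\\
&\qquad+T(k+b)-T(b)+T(k+a+b)-T(2k+a+b).
\end{align*}
For $j\le y\le j+1$ we have $|\log j!-(y\log y-y)|\le1+\log(j+1)$. Integrating over $[0,k]$ gives
\[
\bigl|T(k)-\varphi(k)+\tfrac34k^2\bigr|\le k\log(ek)\qquad(k\ge1).
\]
Nine values of $T$ occur in \eqref{eq:split}. Each argument is at most $21N$, and their sum is $9n_1+6n_2+n_3+60N\le87N$. So replacing every $T(k)$ by $\varphi(k)-\frac34k^2$ costs at most $87N\log(58N)$. The terms $k\log(\sqrt{2\pi}/d)$ and the term $n_3\log12$ add up to at most $4n_1\le12N$.

\emph{Step 3: scaling.} We have $\varphi(Nm)=N^2\varphi(m)+\frac12(Nm)^2\log N$. In $\log M_k$ the terms with $\log N$ cancel. In $\log J_k$ the signed sum of the squares of the seven arguments is zero, so the seven terms give $N^2S(m_2,5+2m_1)$. The claim now follows from
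\begin{gather*}
\tfrac12\log\tfrac{4\eps^2}{11.08}-\tfrac34=-4.78491\ldots,\qquad\log(1+2\eps)=0.057206\ldots,\\
w_3+6\log50=61.90323\ldots,\qquad\tfrac12\log\tfrac{2401}{22}-\tfrac34-2\log50=-6.22774\ldots\qedhere
\end{gather*}
\end{proof}

\subsection{The tangent plane}

\begin{lemma}\label{lem:tangent}
If $m_1,m_2,m_3\ge0$ and $m_1+m_2+m_3\le3$, then
\[
E(m_1,m_2)\le10.719-\beta(m_1+m_2),\qquad E_3(m_3)\le2.330+\gamma m_3 .
\]
\end{lemma}
\begin{proof}
Since $\varphi''(y)=\log y+\frac32$, the function $E_3$ is concave on $[0,3]$. For $0<m\le3$ and $\alpha\ge5$ put $q=2m+\alpha+10$. Then
\begin{gather*}
S_{mm}=\log\frac{m(m+\alpha+10)}{q^2}+\log\frac{(m+\alpha)(m+10)}{q^2}\le-\log16,\\
S_{m\alpha}=\log\frac{(m+\alpha)(m+\alpha+10)}{q^2}\in[-\log6,0],\qquad
S_{\alpha\alpha}=\log\frac{(m+\alpha)(m+\alpha+10)}{\alpha q}\le\log\frac85 .
\end{gather*}
So in the interior of the triangle $m_1,m_2\ge0$, $m_1+m_2\le3$ we have
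\[
E_{m_1m_1}<-5,\qquad E_{m_2m_2}<-2.6,\qquad|E_{m_1m_2}|<3.5 .
\]
As $3.5^2<5\cdot2.6$, the function $E$ is concave on this triangle.

Both functions therefore lie below their tangents. We take these at $(m_1,m_2)=(0.95,1.425)$ and at $m_3=0.625$. To five decimal places (Appendix~\ref{app:numbers}) they are
\[
10.71826-38.85876\,m_1-38.85337\,m_2\qquad\text{and}\qquad2.32918+54.13742\,m_3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:dets}(d)}]
By Proposition~\ref{prop:I} and Lemma~\ref{lem:tangent}, each term of \eqref{eq:sum} is at most
\[
(58N)^{87N}e^{12N}e^{AN^2}\,\bigl(Ve^{-\beta N}\bigr)^{n_1+n_2}\bigl(|\Lambda|e^{\gamma N}\bigr)^{n_3}.
\]
There are at most $(3N+1)^2\le e^{6N}$ terms, and $(58N)^{87N}e^{18N}\le(100N)^{90N}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:final}
Let $N\ge10^6$, and suppose that $|\vartheta(y)-y|\le\eta y$ for $y\ge9N$. Let $\kappa\le20$ satisfy
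\begin{equation}\label{eq:kappa}
3\kappa>58.2912+57.75\,\eta+19/\sqrt N .
\end{equation}
If $5H\le e^{(\beta-\kappa)N}$, then $|\Lambda|>e^{-(\gamma+\kappa)N}$.
\end{proposition}
\begin{proof}
Suppose not. Then the maximum in Theorem~\ref{thm:dets}(d) is at most $e^{-\kappa N}$. By part~(b) there is an $n$ with $3N-2\le n\le3N$ and $\Delta_n\ne0$. Comparing parts (c) and~(d) for this $n$ gives
\[
3\kappa\le A+C_N+\frac{90\log(100N)+2\kappa}{N}.
\]
The fraction is less than $2/\sqrt N$, and $A+C<58.2912$. By Lemma~\ref{lem:CN} this contradicts \eqref{eq:kappa}.
\end{proof}

Now let $\log\log H\ge10^5$. Take $\kappa=19.431$ and $N=\lceil\log(5H)/19.422\rceil$. Then $\log N>5\cdot10^4$, so \eqref{eq:RS2} allows $\eta=10^{-5}$. The right-hand side of \eqref{eq:kappa} is less than $58.292$, while $3\kappa=58.293$. Hence $|\Lambda|>e^{-73.569N}$. Since $73.569/19.422<3.78793$, we obtain
\begin{equation}\label{eq:sharp}
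|\Lambda|>e^{-81}H^{-3.78793}.
\end{equation}
In our range of $H$ the right-hand side exceeds $H^{-3.788}$. \qed

\section{A smaller threshold}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:explicit}}]
Let $H\ge10^{10^7}$. Take $\kappa=19.47$ and $N=\lceil\log(5H)/19.383\rceil$. Then $N>10^6$, so \eqref{eq:RS3} allows $\eta=0.00132$. The right-hand side of \eqref{eq:kappa} is less than $58.39$, while $3\kappa=58.41$. Since $73.608/19.383<3.7976$, Proposition~\ref{prop:final} gives
\[
|\Lambda|>e^{-73.608N}>e^{-81}H^{-3.7976}>H^{-3.798}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
(a) We may assume $0\le a\le2b$. Apply \eqref{eq:sharp} to $\Lambda=b\log3-a$ or to $\Lambda=b\log3-a\log2$. In both cases $b\le H\le2b$ and $|\xi-a/b|\ge|\Lambda|/b$. The constant factors are absorbed because $3.78793<3.788$.

(b) We may assume $|2^a3^{-b}-1|\le\frac12$. Then $a\le2b$, and Theorem~\ref{thm:explicit} gives
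\[
|2^a3^{-b}-1|\ge\tfrac12|a\log2-b\log3|>\tfrac12(2b)^{-3.798}>b^{-3.8}.\qedhere
\]
\end{proof}

\appendix

\section{Details of the estimates}\label{app}

\subsection{Proof of Lemma~\ref{lem:point}}\label{app:point}

\subsubsection*{The circle $\Gamma_1$}
Here $|x|=2\eps\cos t$, $|x+\eps|=\eps$ and $|x+R|\ge R-2\eps$. Moreover
\[
|1-x|^2=(1+2\eps)^2-4\eps(1+\eps)\sin^2t\le(1+2\eps)^2(1-0.108\sin^2t).
\]
Using $\log\cos t\le-t^2/2-t^4/12$ and $\sin^2t\ge t^2-t^4/3$, we get
\[
\log\frac{|f(x)|}{f(-2\eps)}\le10\log\cos t-0.54\sin^2t\le-5.54\,t^2 .
\]
To seven places, $\log\eps=-3.5254943$, $\log(1+2\eps)=0.0572066$ and $\log(R-2\eps)=3.5237597$. Hence
\[
\log f(-2\eps)=10\log2+4\log\eps+10\log(1+2\eps)-6\log(R-2\eps)=-27.74099\ldots<w_1 .
\]

\subsubsection*{The segment $\Gamma_2$}
Put $h(x)=10\log x-6\log D(x)-5\log(x+2\eps)$. We must show that $h\le w_2$ on $(0,1]$. The function
\[
(x+2\eps)h'(x)=-1+\frac{20\eps}x-\frac{6\eps}{x+\eps}-\frac{6(x+2\eps)}{x+R}
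\]
is decreasing for $x>0$. Its values at $0.3933$ and $0.3934$ are $0.00017\ldots$ and $-0.00012\ldots$ So $h$ has its maximum between these two points, where $|h'|<10^{-3}$. The logarithms of $x$, $D(x)$ and $x+2\eps$ at $x=0.3934$ are, to seven places, $-0.9329284$, $2.6762405$ and $-0.7934660$. Therefore
\[
\max h\le h(0.3934)+10^{-7}=-21.41939\ldots<w_2 .
\]

\subsubsection*{The circle $\Gamma_3$}
By symmetry and continuity we may assume $0\le t<\pi/2$. With $s=\sin^2t$,
\begin{gather*}
|x|^2=49^2(1-s),\qquad|1-x|^2=50^2(1-0.9996s),\qquad|x+\eps|^2\ge(49-\eps)^2(1-s),\\
|x+R|^2=(49-R)^2+49(2R-49)s\ge(49-R)^2(1+4s).
\end{gather*}
Hence $\log|f(x)|\le\log f(-49)-\chi(t)$, where
\[
\chi(t)=-2\log(1-s)-5\log(1-0.9996s)+3\log(1+4s).
\]
We have $\log f(-49)=10\log2450-6\log736=38.43105\ldots<w_3$ and $\chi(0)=0$. So it is enough to show that $\chi'(t)\ge22t$. With $y=\tan t$,
\[
\chi'(t)=4y+\frac{9.996\,y}{1+0.0004y^2}+\frac{24y}{1+5y^2}.
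\]
If $y\ge9$, then $4y\ge36>22t$. If $y\le9$, the middle term is at least $9.6y$. The continued fraction of the arctangent gives $t\le y(15+4y^2)/(15+9y^2)$. So it remains to check that
\[
13.6+\frac{24}{1+5y^2}-22\,\frac{15+4y^2}{15+9y^2}=\frac{234-379.6y^2+172y^4}{(1+5y^2)(15+9y^2)}
\]
is positive. This holds because $379.6^2<4\cdot234\cdot172$. \qed

\subsection{The numbers in Lemma~\ref{lem:tangent}}\label{app:numbers}
Write $l(y)=y\log y$. The linear terms of $\varphi'$ cancel in the derivatives of $S$, so
\begin{align*}
S_m&=l(m)+l(m+\alpha)+l(m+10)+l(m+\alpha+10)-2\,l(2m+\alpha+10),\\
S_\alpha&=l(m+\alpha)-l(\alpha)+l(m+\alpha+10)-l(2m+\alpha+10).
\end{align*}
The point $(m_1,m_2)=(0.95,1.425)$ corresponds to $(m,\alpha)=(1.425,6.9)$. The following logarithms are needed.
\begin{center}
\small
\begin{tabular}{rr@{\qquad}rr@{\qquad}rr}
\toprule
$y$ & $\log y$ & $y$ & $\log y$ & $y$ & $\log y$\\
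\midrule
$0.625$ & $-0.47000363$ & $6.9$ & $1.93152141$ & $11.425$ & $2.43580394$\\
$0.95$ & $-0.05129329$ & $8.325$ & $2.11926304$ & $18.325$ & $2.90826625$\\
$1.425$ & $0.35417181$ & $10$ & $2.30258509$ & $19.75$ & $2.98315349$\\
\bottomrule
\end{tabular}
\end{center}
They give the following values, each with an error below $10^{-5}$:
\begin{align*}
S&=-21.839669,& S_m&=-18.563964,& S_\alpha&=-1.307935,\\
E&=-81.563613,& E_{m_1}&=-38.858761,& E_{m_2}&=-38.853367,\\
E_3(0.625)&=36.165070,& E_3'(0.625)&=54.137423.
\end{align*}
To five places, the constant terms of the two tangents are therefore
\[
E-0.95E_{m_1}-1.425E_{m_2}=10.71826,\qquad E_3-0.625E_3'=2.32918 .
\]

\end{document}
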